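\documentclass[a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumitem}
\setenumerate[1]{label={\textrm{(\roman*)}}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{convention}[definition]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}^{o}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
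\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bp}{\overline{\mathfrak{p}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Defn}[1]{\textbf{#1}}

\begin{document}

\title{A Cartan--Hadamard theorem for Kac--Moody symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study geodesics between causally related points in the symmetric space of a split real Kac--Moody group of symmetrizable indefinite type. Such geodesics need not exist in the space itself. We prove that they exist, and are unique, in its formal completion. The completion is globally hyperbolic: the closure of the causal order is a partial order with compact intervals. It carries a vector-valued distance, which satisfies the Bruhat--Tits inequality of non-positive curvature along causal triangles.

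The underlying group-theoretic result is a Cartan decomposition of the causal semigroup. It is an Archimedean counterpart of the decomposition on which the theory of \emph{masures} rests.

For $E_{10}/K(E_{10})$, and for every other Lorentzian type, we deduce that the endpoints of any causal curve are joined by a causal curve of maximal length, and we compute this length. If the length is positive and the endpoints lie in the uncompleted space, then the maximizer is unique.
\end{abstract}

\section{Introduction}

In a Riemannian symmetric space of non-compact type any two points are joined by a unique geodesic, and geodesic triangles are thinner than Euclidean ones. On the level of groups the existence of geodesics is the Cartan decomposition $G=KAK$. Freyn, Hartnick, Horn and K\"ohl \cite{FHHK} have attached a symmetric space $\X=G/K$ to every symmetrizable split real Kac--Moody group, and have shown that many features of the classical theory persist. This one does not: if the Weyl group is infinite, then $G\neq KAK$, and there are pairs of points which lie on no geodesic (\cite{Horn}, \cite[Theorem~1.8]{FHHK}).

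Over a non-Archimedean field the same defect occurs, and there it has a well-known remedy. The \emph{masure} of a Kac--Moody group carries a pre-order modelled on the Tits cone, and any two comparable points lie in a common apartment \cite{GR08,Rou11}. Accordingly the Cartan decomposition holds on a subsemigroup, and this is what makes spherical Hecke algebras possible \cite{Gar95,BK11,GR14}.

The Archimedean version of this pre-order is introduced in \cite[Section~7]{FHHK}: one writes $x\prec y$ if $y$ can be reached from $x$ along finitely many geodesic segments whose directions lie in the open Tits cone. Whether $\prec$ is antisymmetric was left open there. It is, by Zellhofer's work on Kostant convexity (\cite{ZK}, \cite[Theorem~6.3.18]{Zel}; see the introduction of \cite{KV}). The present article concerns the other half of the analogy: \emph{are causally related points joined by a geodesic?} The question also arises in physics. The $\sigma$-model of Damour, Henneaux and Nicolai \cite{DHN} describes geodesic motion on $E_{10}/K(E_{10})$, which is treated there formally as an infinite-dimensional Lorentzian manifold.

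\begin{convention}
The generalized Cartan matrix $\mathbf A$ is irreducible, symmetrizable and of indefinite type. We write $\X=G/K$ for the reduced Kac--Moody symmetric space of \cite{FHHK}, omitting the bars used there. Thus $G=KAU_+$ is the semisimple adjoint quotient, $A=\exp\fa$, and $o=eK$ is the basepoint. The closed fundamental chamber is $\fa_+\subset\fa$ and the interior of the Tits cone is $\CC$. We identify $\fa$ with $\fa^*$ by the invariant form, and write $|Z|^2:=(Z|Z)$; this number may be negative.
\end{convention}

Taken literally, the question has a negative answer.

\begin{proposition}[Causal pairs without geodesics; cf.\ Subsection~\ref{ss:minimal}]\label{I:no}
There exist points $x\prec y$ in $\X$ which do not lie on a common geodesic of $\X$.
\end{proposition}

We show that the missing geodesics exist in the formal completion of $\X$. Let $P^+\subset\fa_+$ be the set of dominant integral weights. For $\lambda\in P^+$ let $V_\lambda$ be the irreducible real module of highest weight $\lambda$, with its contravariant inner product, and let $\HH_\lambda$ be its Hilbert space completion. Let $\widehat U=\exp\prod_{\alpha>0}\fg_\alpha$ be the pro-unipotent completion of $U_+$. The group $\hB:=A\widehat U$ acts on each $V_\lambda$.

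\begin{definition}
The \Defn{completed symmetric space} $\hX$ consists of the families of quadratic forms $q_b(\xi):=\|b\xi\|^2$ on the modules $V_\lambda$, where $b\in\hB$. It carries the topology of pointwise convergence. We write $q_x$ for the family of forms of a point $x\in\hX$, and $\HH_{x,\lambda}$ for the completion of $(V_\lambda,q_x)$.

We write $x\le y$ if the identity of $V_\lambda$ extends to a bounded operator $\HH_{x,\lambda}\to\HH_{y,\lambda}$ for every $\lambda$. We write $x\ll y$ if all these operators are compact, and we call the pair \Defn{regular} if all of them are injective.
\end{definition}

The space $\hX$ is homeomorphic to $\fa\times\prod_{\alpha>0}\fg_\alpha$. It is the coset space in triangular gauge which is used in \cite{DHN}. The group $G$ acts on it, and it contains $\X$ as a dense orbit. If $x\prec y$, then $x\ll y$, and every pair $x\le y$ of points of $\X$ is regular.

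\begin{theorem}[Global hyperbolicity; cf.\ Subsection~\ref{ss:gh}]\label{I:gh}
The relation $\le$ is a $G$-invariant partial order on $\hX$. It is the closure of $\prec$ in $\hX\times\hX$, and all intervals $\{y\in\hX\mid x\le y\le z\}$ are compact.
\end{theorem}

Let $S\subset G$ be the \Defn{causal semigroup}, generated by $K\exp(\CC)K$, so that $gK\prec hK$ if and only if $g^{-1}h\in S$. Let $\hK$ be the closure of the image of $K$ in $\prod_\lambda\mathrm O(\HH_\lambda)$, for the strong operator topology.

\begin{theorem}[Cartan decomposition; cf.\ Subsection~\ref{ss:svd}]\label{I:kak}
The set of operators $\hK\exp(\CC)\hK$ is a semigroup. It contains every $g\in G$ which acts compactly on all $\HH_\lambda$, and in particular all of $S$. Each of its elements has the form $k_1e^Zk_2$ with $k_1,k_2\in\hK$ and a unique $Z\in\fa_+\cap\CC$.
\end{theorem}

We will see that for $x\le y$ there is a unique $\sigma(x,y)\in\fa_+$ such that $\HH_{x,\lambda}\to\HH_{y,\lambda}$ has norm $e^{(\lambda|\sigma(x,y))}$ for all $\lambda$. We call it the \Defn{vector distance}. One has $x\ll y$ if and only if $\sigma(x,y)\in\CC$. A continuous curve $\gamma$ in $\hX$ is a \Defn{timelike geodesic} if there is $Z\in\fa_+\cap\CC$ such that $\gamma(s)\le\gamma(t)$ and $\sigma(\gamma(s),\gamma(t))=(t-s)Z$ for all $s<t$. The causal geodesics of $\X$ are examples.

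\begin{theorem}[Existence and uniqueness of geodesics; cf.\ Subsections~\ref{ss:geod} and~\ref{ss:minimal}]\label{I:geod}
Let $x\ll y$ be points of $\hX$, and let $Z:=\sigma(x,y)$.
\begin{enumerate}
\item For each $t\in(0,1]$ there is exactly one point $\gamma_{xy}(t)$ between $x$ and $y$ whose vector distance from $x$ is $tZ$ and whose vector distance to $y$ is $(1-t)Z$.
\item The map $\gamma_{xy}$ extends to a timelike geodesic $(0,\infty)\to\hX$, which is a pointwise limit of causal geodesic rays of $\X$.
\item One has $\gamma_{xy}(t)\to x$ as $t\to0$ if and only if the pair $(x,y)$ is regular.
\end{enumerate}
In particular, any two points $x\prec y$ of $\X$ are joined by a unique timelike geodesic of $\hX$. Two arbitrary points of $\X$ are joined by a chain of two such geodesics.
\end{theorem}

The last sentence may be compared with \cite[Question~6.5]{Horn}, which asks whether the number of segments needed inside $\X$ is bounded. In a Hadamard space the following inequality holds for all triangles, and it characterizes non-positive curvature.

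\begin{theorem}[Non-positive curvature; cf.\ Subsection~\ref{ss:curv}]\label{I:curv}
Let $y\ll z$, let $0<t<1$ and put $m:=\gamma_{yz}(t)$. Then every $x\le y$ satisfies
\[
|\sigma(x,m)|^2\le(1-t)|\sigma(x,y)|^2+t|\sigma(x,z)|^2-t(1-t)|\sigma(y,z)|^2 .
\]
The same inequality holds for every $x\ge z$, with $\sigma(\,\cdot\,,x)$ in place of $\sigma(x,\,\cdot\,)$.
\end{theorem}

Suppose now that the form on $\fa$ is Lorentzian. This covers all hyperbolic types and all $E_n$ with $n\ge10$. The Lagrangian of \cite{DHN} then defines causal curves in $\hX$ and their lengths, without reference to flats or modules; see Definition~\ref{d:curve}. We obtain an infinite-dimensional form of the Avez--Seifert theorem (cf.\ \cite{BEE}), together with uniqueness.

\begin{theorem}[The Lorentzian case; cf.\ Section~\ref{s:lor}]\label{I:lor}
Assume that the form on $\fa$ is Lorentzian, and let $x,y\in\hX$.
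\begin{enumerate}
\item There is a causal curve from $x$ to $y$ if and only if $x\le y$ and $|\sigma(x,y)|^2\le0$. This relation is closed and has compact intervals. In hyperbolic type it coincides with $\le$.
\item In this case the supremum of the lengths of all causal curves from $x$ to $y$ equals $\sqrt{-|\sigma(x,y)|^2}$, and it is attained.
\item If the supremum is positive, then $x\ll y$. If moreover the pair is regular, for instance if $x,y\in\X$, then $\gamma_{xy}$ is the only maximizer up to reparametrization.
\end{enumerate}
\end{theorem}

We make no claim about the uniqueness of maximizers of length zero. Nor do we claim that $\ll$ and $\prec$ agree on $\X$; they have the same closure by Theorem~\ref{I:gh}.

Several ideas in the proofs come from elsewhere. Defining the order by boundedness on highest weight modules imitates the non-Archimedean case, cf.\ \cite[Section~3.3]{BV}. Our description of $\hX$ by tensor products is a Tannaka reconstruction in the spirit of Mokler \cite{Mok}. The use of the Casimir operator to bound the moment map is due to Kac and Peterson \cite{KP}. The proof of Theorem~\ref{I:curv} adapts the classical route through the metric increasing property of the exponential map, cf.\ \cite{Lang}. For completions in affine type, where loop groups are available, see \cite{Fre}.

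The main obstacle is that $K$ is not compact and has no evident Lie group completion. We overcome it by an energy function on $\hK$ which is invariant under inversion and therefore has compact sublevel sets (Lemma~\ref{l:compact}). This permits variational arguments over $\hK$.

\tableofcontents

\section{The completed symmetric space}

\subsection{Highest weight modules}

Let $\fg=\fn_-\oplus\fa\oplus\fn_+$ be the split real derived Kac--Moody algebra modulo its centre, with Chevalley generators $e_i,f_i$ for $1\le i\le n$. Root spaces and degrees always refer to the grading by the free abelian group on the simple roots. Let $x\mapsto x^*$ be the anti-involution which fixes $\fa$ and exchanges $e_i$ with $f_i$. Let $\fp$ and $\fk$ be its eigenspaces for $1$ and $-1$. The invariant form on $\fg$ is non-degenerate, and it is positive definite on the orthogonal complement $\fp_\perp$ of $\fa$ in $\fp$ \cite[Theorem~11.7]{Kac}.

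An element of $\fa_+$ lies in $\CC$ if and only if its stabilizer in the Weyl group $W$ is finite (\cite[Proposition~3.12]{Kac}, \cite[Appendix~A]{FHHK}). The cone $\fa_+$ is spanned by $P^+$. We write $Z\trianglelefteq Z'$ if $(\lambda|Z)\le(\lambda|Z')$ for all $\lambda\in\fa_+$. Taking $\lambda=Z+Z'$ one finds
\begin{equation}\label{e:mono}
Z,Z'\in\fa_+,\quad Z\trianglelefteq Z'\quad\Longrightarrow\quad|Z|^2\le|Z'|^2 .
\end{equation}

Since $\mathbf A$ is indefinite, \cite[Theorem~4.3]{Kac} provides a weight
\[
\omega=-\sum n_i\alpha_i\in P^+\qquad\text{with }n_i>0\text{ and }(\omega|\alpha_i)>0\text{ for all }i .
\]
We fix it once and for all. Put $\Lambda:=P^+\cap\big(-\sum\R_{\ge0}\,\alpha_i\big)$. Then $(\lambda|Z)\le0$ for $\lambda\in\Lambda$ and $Z\in\fa_+$. For every $\mu\in P^+$ and all large $N$ one has $N\omega-\mu\in P^+$ and $N\omega+\mu\in\Lambda$.

Let $v_\lambda\in V_\lambda$ be a unit highest weight vector, and put $v:=v_\omega$. The module $V_\lambda$ is graded by the non-negative integral combinations $\beta$ of simple roots, and $\fa$ acts in degree $\beta$ by $\lambda-\beta$. The height of $\beta$ is called the \Defn{depth}. We use the following facts from \cite[Chapters~10 and~11]{Kac}.
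\begin{enumerate}[label=\textbf{(V\arabic*)},ref=(V\arabic*),leftmargin=*]
\item The adjoint of $x\in\fg$ on $V_\lambda$ is $x^*$. The adjoint of $g\in G$ is $g^*:=\theta(g)^{-1}$, where $\theta$ is the Cartan--Chevalley involution. In particular $K$ acts orthogonally.
\item\label{V2} Call $\lambda$ \Defn{$N$-large} if $\lambda(\check\alpha_i)\ge N$ for all $i$. For such $\lambda$ the map $U(\fn_-)\to V_\lambda$, $y\mapsto yv_\lambda$, is bijective in depth at most $N$.
\item\label{V3} The module $V_\lambda\otimes V_\mu$ is an orthogonal direct sum of irreducible submodules. Each of them is generated by a singular vector of some degree $\beta$ and is isomorphic to $V_{\lambda+\mu-\beta}$.
\end{enumerate}
We denote by $\iota\colon V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ the embedding with $\iota v_{\lambda+\mu}=v_\lambda\otimes v_\mu$.

The operator $D:=(\lambda|\omega)-\omega$ acts on $V_\lambda$ in degree $\beta$ by $(\beta|\omega)$, which is comparable to the depth. If $Z\in\CC$, then $Z-\eps\omega$ lies in the Tits cone for small $\eps>0$, and so it is bounded above on $V_\lambda$. Hence there is a constant $C$ with
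\begin{equation}\label{e:coerc}
Z\le C-\eps D\qquad\text{on }V_\lambda .
\end{equation}
In particular $e^Z$ is a compact operator on $\HH_\lambda$.

\subsection{Multiplicative families}

All families below are indexed by $P^+$, and we omit the index when no confusion can arise.

\begin{definition}
In the following, $\varphi$ ranges over all $\fg$-homomorphisms $V_\nu\to V_\lambda\otimes V_\mu$.
\begin{enumerate}
\item A family of vectors $\eta_\lambda\in\HH_\lambda$ is \Defn{multiplicative} if $\eta_\lambda\otimes\eta_\mu=\iota\eta_{\lambda+\mu}$.
\item A family of bounded operators $T_\lambda$ on $\HH_\lambda$ is \Defn{multiplicative} if $(T_\lambda\otimes T_\mu)\varphi=\varphi T_\nu$.
\item A family of symmetric bilinear forms $q_\lambda$ on $V_\lambda$ is \Defn{multiplicative} if $(q_\lambda\otimes q_\mu)(\varphi\xi,\zeta)=q_\nu(\xi,\varphi^*\zeta)$ for all $\xi\in V_\nu$ and $\zeta\in V_\lambda\otimes V_\mu$.
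\end{enumerate}
\end{definition}

Conditions (ii) and (iii) say that $T_\lambda\otimes T_\mu$, respectively $q_\lambda\otimes q_\mu$, is the orthogonal direct sum of the $T_\nu$, respectively $q_\nu$, in every decomposition \ref{V3}. Hence multiplicative operator families are stable under products, adjoints and strong limits, and positive ones are stable under positive powers. For a family of self-adjoint operators, (ii) is equivalent to (iii) for the associated forms. Elements of $G$ and of $\hB$ commute with all $\varphi$ and $\varphi^*$, so precomposition with them preserves (iii).

\begin{remark}\label{r:factor}
Let $\eta$ be a multiplicative family of vectors. Writing $N\omega=\lambda+\mu$ one sees that $\eta_\omega\neq0$ implies $\eta_\lambda\neq0$ for all $\lambda$. Likewise $\eta_\omega\in\R^\times v$ implies $\eta_\lambda\in\R^\times v_\lambda$ for all $\lambda$.
\end{remark}

The next lemma is a form of the Parthasarathy--Ranga Rao--Varadarajan description of singular vectors.

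\begin{lemma}\label{l:prv}
For every non-zero homogeneous $\xi\in V_\lambda$ there exist $\mu,\nu\in P^+$ and a homomorphism $\varphi\colon V_\nu\to V_\lambda\otimes V_\mu$ such that $\ip{\varphi v_\nu}{\zeta\otimes v_\mu}=\ip\xi\zeta$ for all $\zeta\in V_\lambda$.
\end{lemma}

\begin{proof}
Let $\xi$ have degree $\beta$ and depth $N$, and let $\mu$ be $N$-large. By \ref{V2}, the module $V_\lambda\otimes V_\mu$ agrees up to depth $N$ with the tensor product of $V_\lambda$ and a Verma module. The latter is freely generated over $U(\fn_-)$ by $V_\lambda\otimes v_\mu$. So in degree $\beta$ the space $V_\lambda\otimes V_\mu$ is the direct sum of its intersections with $V_\lambda\otimes v_\mu$ and with the image of $\fn_-$.

Consider the linear form which is $\zeta\otimes v_\mu\mapsto\ip\xi\zeta$ on the first summand and zero on the second. It is represented by a vector orthogonal to the image of $\fn_-$, that is, by a singular vector. Take this vector as $\varphi v_\nu$.
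\end{proof}

\begin{lemma}[Rigidity]\label{l:rigid}\
\begin{enumerate}
\item Let $q$ be a multiplicative family of symmetric forms and let $Z\in\fa$. If $q(v_\lambda,\cdot)=e^{2(\lambda|Z)}\ip{v_\lambda}{\cdot}$ for all $\lambda$, then $q(\xi,\zeta)=\ip{e^{2Z}\xi}{\zeta}$ for all $\xi,\zeta$.
\item A multiplicative family $k$ of isometries is determined by the vectors $kv_\lambda$. If $k_j$ is a sequence of such families and $k_jv_\lambda$ converges for every $\lambda$, then $k_j$ converges strongly to such a family.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ and $\varphi$ be as in Lemma~\ref{l:prv}.

(i) After precomposing with $e^{-Z}$ we may assume $Z=0$. Then $q(\cdot,v_\mu)=\ip{\cdot}{v_\mu}$, and therefore
\[
q(\xi,\zeta)=(q\otimes q)(\varphi v_\nu,\zeta\otimes v_\mu)=q(v_\nu,\varphi^*(\zeta\otimes v_\mu))=\ip{\varphi v_\nu}{\zeta\otimes v_\mu}=\ip\xi\zeta .
\]

(ii) Since $k$ is isometric, $k\xi$ is obtained by contracting the second factor of $(k\otimes k)\varphi v_\nu=\varphi(kv_\nu)$ with $kv_\mu$. So $k\xi$ is a continuous function of $kv_\nu$ and $kv_\mu$.
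\end{proof}

\subsection{A Tannakian description of the completion}

\begin{proposition}\label{p:tannaka}
The map $b\mapsto q_b$ is a homeomorphism from $\hB$, with the product topology, onto the space of all multiplicative families of positive definite forms.
\end{proposition}

\begin{proof}
The map is continuous and its values are multiplicative. Conversely, let $q$ be such a family. The numbers $q(v_\lambda,v_\lambda)$ are multiplicative in $\lambda$, so they equal $e^{2(\lambda|Z)}$ for a unique $Z\in\fa$. Define $\eta_\lambda$ in the direct product of the homogeneous components of $V_\lambda$ by
\[
\ip{\eta_\lambda}{\xi}=e^{-2(\lambda|Z)}q(v_\lambda,\xi).
\]
Multiplicativity for $\varphi=\iota$ gives $\eta_\lambda\otimes\eta_\mu=\iota\eta_{\lambda+\mu}$.

Fix $N$ and compute modulo depth greater than $N$. If $\lambda$ is $N$-large, then $\eta_\lambda=y_\lambda v_\lambda$ for a unique $y_\lambda\in U(\fn_-)$, whose constant term is $1$. If $\mu$ is $N$-large as well, then the coproduct of $y_{\lambda+\mu}$ is $y_\lambda\otimes y_\mu$. Applying the counit to either factor gives $y_\lambda=y_{\lambda+\mu}=y_\mu$. Letting $N$ grow we obtain a group-like element of the completed enveloping algebra. It equals $\exp f$ for a unique $f\in\prod_{\alpha>0}\fg_{-\alpha}$. For arbitrary $\lambda$, contract the identity $\eta_\lambda\otimes\eta_\mu=\iota\eta_{\lambda+\mu}$ with $v_\mu$ for $N$-large $\mu$. This shows that $\eta_\lambda=\exp(f)v_\lambda$ for all $\lambda$.

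Put $b:=e^Z\exp(f^*)$. Then $q(v_\lambda,\cdot)=q_b(v_\lambda,\cdot)$ for all $\lambda$. Lemma~\ref{l:rigid}(i), applied to $q\circ b^{-1}$, yields $q=q_b$. The construction recovers $b$ from $q_b$, and each coordinate of $Z$ and $f$ depends continuously on finitely many values of $q$.
\end{proof}

We write $b_x\in\hB$ for the element corresponding to $x\in\hX$. The group $G$ acts on $\hX$ by $q_{g.x}(\xi)=q_x(g^*\xi)$, and $\hB$ acts simply transitively from the right by precomposition. Both actions preserve $\le$, $\ll$ and regularity.

The point $g.o$ corresponds to the $AU_+$-part of the Iwasawa decomposition of $g^*$. The algebra $\fg$ acts faithfully on $\bigoplus V_\lambda$, and the kernel of the adjoint representation of $G$ is central. Hence $AU_+$ embeds into $\hB$, and $\X$ embeds into $\hX$. The image is dense: in each finite-dimensional nilpotent quotient of $\widehat U$ defined by a bound on the height, the groups $\exp(\R e_i)$ generate the whole quotient.

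\section{The completion of $K$}

\subsection{Energy and the moment map}

The \Defn{energy} of $\xi\in\HH_\lambda$ is $E(\xi):=\|D^{1/2}\xi\|^2\in[0,\infty]$. Let $\HH^1_\lambda$ be the space of vectors of finite energy, with norm $\|\xi\|_1^2=\|\xi\|^2+E(\xi)$. Its inclusion into $\HH_\lambda$ is compact.

For $\xi,\zeta\in V_\lambda$ define $m(\xi,\zeta)\in\fp$ by
\[
(w\,|\,m(\xi,\zeta))=\ip{w\xi}{\zeta}\qquad(w\in\fp),
\]
and call $m(\xi):=m(\xi,\xi)$ the \Defn{moment map}. Note that $m(v_\lambda)=\lambda$. Let $\bp$ be the direct sum of $\fa$, with any Euclidean norm, and the Hilbert space completion of $\fp_\perp$. The invariant form extends continuously to $\bp$. By \cite[Theorem~2.2(e)]{Kac},
\begin{equation}\label{e:offdiag}
(w\,|\,m(v,fv))=(\omega|\alpha)\,(w|f^*)\qquad(w\in\bp,\ \alpha>0,\ f\in\fg_{-\alpha}).
\end{equation}
In particular, an element of $\bp$ which is orthogonal to all $m(\xi)$ vanishes.

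Let $\Omega=\sum x_a\otimes x^a$ be the Casimir tensor, formed with dual bases of $\fg$, and put $\Theta:=(\lambda|\mu)-\Omega$ on $V_\lambda\otimes V_\mu$. Consider a summand $V_\nu$ in \ref{V3} which is generated in degree $\beta=\sum c_i\alpha_i$. By \cite[Corollary~2.6]{Kac}, the operator $\Theta$ acts on it by the scalar
\[
\tfrac12(\lambda+\mu+\nu\,|\,\beta)+\tfrac12\sum c_i(\alpha_i|\alpha_i)\ \ge\ 0 .
\]
Let $\Theta[\,\cdot\,]$ be the associated closed quadratic form on $\HH_\lambda\otimes\HH_\mu$, with values in $[0,\infty]$. It is lower semicontinuous and vanishes on $\iota\HH_{\lambda+\mu}$. It is invariant under exchange of the two factors, and under $k\otimes k$ for all $k\in\hK$.

\begin{lemma}\label{l:moment}
The moment map extends to a bounded quadratic map $\HH^1_\lambda\to\bp$. For $\xi\in\HH^1_\lambda$ and $\eta\in\HH^1_\mu$ one has
\begin{equation}\label{e:theta}
\Theta[\xi\otimes\eta]=(\lambda|\mu)\|\xi\|^2\|\eta\|^2-(m(\xi)|m(\eta))\le C_{\lambda,\mu}\|\xi\|_1^2\|\eta\|_1^2 .
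\end{equation}
Moreover $\Theta[v\otimes\eta]=E(\eta)$ for all $\eta\in\HH_\mu$.
\end{lemma}

\begin{proof}
For $\xi\in V_\lambda$ and $\eta\in V_\mu$ the equality in \eqref{e:theta} follows from the definition of $\Omega$, because $\fk$ acts by skew operators. Since $\Theta\ge0$, it implies the inequality of Kac and Peterson,
\begin{equation}\label{e:kp}
|m(\xi)|^2\le|\lambda|^2\|\xi\|^4 .
\end{equation}
The $\fa$-component of $m(\xi)$ is $\sum_\beta\|\xi_\beta\|^2(\lambda-\beta)$, and its norm is at most $C\|\xi\|_1^2$. By \eqref{e:kp} the same bound holds for the $\fp_\perp$-component. This gives the extension of $m$, and the inequality in \eqref{e:theta} for $\xi\in V_\lambda$ and $\eta\in V_\mu$. Thus $(\xi,\eta)\mapsto\Theta^{1/2}(\xi\otimes\eta)$ is a bounded bilinear map for the norms $\|\cdot\|_1$. As $\Theta^{1/2}$ is closed, \eqref{e:theta} extends by continuity.

The last formula is a special case of \eqref{e:theta} if $\eta$ is homogeneous. It follows in general because $\Theta$ preserves the total degree.
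\end{proof}

We call $E(kv)$ the \Defn{energy} of $k\in\hK$.

\begin{lemma}\label{l:compact}
Every $k\in\hK$ satisfies $E(kv)=E(k^{-1}v)$ and
\[
\|k\xi\|_1^2\le C_\lambda\,(1+E(kv))\,\|\xi\|_1^2\qquad(\xi\in\HH_\lambda^1).
\]
The elements of finite energy form a subgroup $\hK^1$ of $\hK$ containing $K$. Every sequence of bounded energy in $\hK$ has a subsequence which converges to an element of $\hK^1$.
\end{lemma}

\begin{proof}
For all $\xi\in\HH_\lambda$ one has $E(k\xi)=\Theta[v\otimes k\xi]=\Theta[k^{-1}v\otimes\xi]$. For $\xi=v$ this is the first assertion, by exchange of the factors. The estimate now follows from \eqref{e:theta}, and it implies that $\hK^1$ is a group.

If the $k_j$ have bounded energy, then $k_j\xi$ and $k_j^{-1}\xi$ are bounded in $\HH^1_\lambda$ for each $\xi\in V_\lambda$. By a diagonal argument both $k_j$ and $k_j^{-1}$ converge strongly along a subsequence. The limit is therefore orthogonal and lies in $\hK$. Its energy is finite by lower semicontinuity.
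\end{proof}

\subsection{The infinitesimal Cartan decomposition}

Let $\fd\subset\bp$ be the linear span of all $m(\xi)$ with $\xi\in\HH^1_\lambda$ and $\lambda\in P^+$. It contains $\fa$. By \eqref{e:theta}, every $k\in\hK^1$ satisfies $(m(k\xi)|m(k\eta))=(m(\xi)|m(\eta))$. Since no non-zero element of $\bp$ is orthogonal to $\fd$, the rule
\[
\Ad(k)\,m(\xi):=m(k\xi)
\]
defines a linear action of $\hK^1$ on $\fd$. This action preserves the invariant form.

Call $w\in\fd$ \Defn{coercive} if there are $\eps,C>0$ such that $-(w|m(\xi))\ge\eps E(\xi)-C\|\xi\|^2$ for all $\xi\in\HH^1_\omega$.

\begin{proposition}\label{p:inf}
If $w\in\fd$ is coercive, then $w=\Ad(k)Z$ for some $k\in\hK^1$ and $Z\in\fa_+$. For every $\lambda$ the maximum of $(w|m(\xi))$ over the unit vectors $\xi\in\HH^1_\lambda$ equals $(\lambda|Z)$, and it is attained at $kv_\lambda$.
\end{proposition}

\begin{proof}
We minimize $-(w|m(kv))$ over $k\in\hK^1$. A minimizing sequence $k_j$ has bounded energy, so by Lemma~\ref{l:compact} we may assume $k_j\to k\in\hK^1$. Then $k_jv\to kv$ weakly in $\HH^1_\omega$. The form $C\|\xi\|^2-(w|m(\xi))$ is bounded and non-negative on $\HH^1_\omega$, hence weakly lower semicontinuous. Thus $k$ is a minimizer. For $Z:=\Ad(k^{-1})w$ we obtain
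\begin{equation}\label{e:max}
(Z\,|\,m(gv))\le(Z\,|\,m(v))\qquad(g\in K).
\end{equation}

Let $x$ be a $K$-conjugate of some $e_i-f_i$. The curve $\exp(tx)v$ stays in a finite-dimensional subspace of $V_\omega$. Differentiating \eqref{e:max} along it gives $(Z|m(v,xv))=0$. The span of these $x$ is $\Ad(K)$-invariant, hence stable under bracketing with the $e_i-f_i$. These elements generate $\fk$, so the span is $\fk$. Taking $x=f-f^*$ with $f\in\fg_{-\alpha}$ and using \eqref{e:offdiag}, we conclude that $Z\in\fa$. If $g$ represents a simple reflection, then \eqref{e:max} reads $(\alpha_i|Z)\ge0$. So $Z\in\fa_+$.

The last assertion follows from $(w|m(\xi))=\ip{Zk^{-1}\xi}{k^{-1}\xi}$.
\end{proof}

\subsection{Multiplicative families of unit vectors}

\begin{proposition}\label{p:points}
Let $\eta$ be a multiplicative family of unit vectors. Then there is a unique multiplicative family $k$ of isometries with $kv_\lambda=\eta_\lambda$ for all $\lambda$. It is a strong limit of elements of $K$, and it lies in $\hK^1$ if $\eta_\omega$ has finite energy.

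In particular, every multiplicative family of isometries is a strong limit of elements of $K$, and it lies in $\hK$ if it is orthogonal.
\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{l:rigid}(ii). Assume first that $E(\eta_\omega)<\infty$. For $\delta>0$ put $w_\delta:=m(\eta_\omega)+\delta\omega$. By Lemma~\ref{l:moment}, unit vectors $\xi\in\HH^1_\omega$ satisfy
\[
(w_\delta|m(\xi))=(1+\delta)|\omega|^2-\Theta[\eta_\omega\otimes\xi]-\delta E(\xi).
\]
So $w_\delta$ is coercive, and by Proposition~\ref{p:inf} this expression is maximal at $k_\delta v$ for some $k_\delta\in\hK^1$. Compare with $\xi=\eta_\omega$. Since $\eta_\omega\otimes\eta_\omega\in\iota\HH_{2\omega}$, we get
\[
\Theta[\eta_\omega\otimes k_\delta v]+\delta E(k_\delta v)\le\delta E(\eta_\omega).
\]
Thus the $k_\delta$ have bounded energy, and they accumulate at some $k\in\hK^1$ as $\delta\to0$. Lower semicontinuity gives $E(k^{-1}\eta_\omega)=\Theta[\eta_\omega\otimes kv]=0$, so that $k^{-1}\eta_\omega=\pm v$.

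By Remark~\ref{r:factor} one has $k^{-1}\eta_\lambda=\chi(\lambda)v_\lambda$ for a homomorphism $\chi\colon P^+\to\{\pm1\}$. Evaluation on the simple coroots embeds the weight lattice into $\Z^n$ as a direct summand. Hence $\chi$ is a product of characters $\lambda\mapsto(-1)^{\lambda(\check\alpha_i)}$. These are induced by torus elements of order two, which lie in $K$. Multiplying $k$ on the right by such an element we achieve $kv_\lambda=\eta_\lambda$.

In general, the families $e^{\eps\omega}\eta_\lambda/\|e^{\eps\omega}\eta_\lambda\|$ are multiplicative, have finite energy, and converge to $\eta$ as $\eps\to0$. The corresponding elements of $\hK^1$ converge strongly by Lemma~\ref{l:rigid}(ii).
\end{proof}

\section{The Cartan decomposition}

\subsection{The Cartan projection}

In this section $T$ is a multiplicative family of bounded operators, all of which are non-zero.

\begin{proposition}\label{p:sigma}
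There is a unique $\sigma(T)\in\fa_+$ with $\|T_\lambda\|=e^{(\lambda|\sigma(T))}$ for all $\lambda$. If $\sigma(T)\in\CC$, then each $T_\lambda$ is compact and has the same non-zero singular values as $e^{\sigma(T)}$, with the same multiplicities. If $\sigma(T)\notin\CC$, then $T_\omega$ is not compact.
\end{proposition}

\begin{proof}
Put $p:=T^*T$. The embedding $\iota$ shows that $\|p_{\lambda+\mu}\|\le\|p_\lambda\|\|p_\mu\|$. For the converse let $0<c<1$, and let $\Pi_\lambda\neq0$ be the spectral projection of $p_\lambda$ for the interval $[c\|p_\lambda\|,\|p_\lambda\|]$.

The module $V_\lambda$ is spanned by the vectors $uv_\lambda$ with $u=\exp(t_1f_{i_1})\cdots\exp(t_rf_{i_r})$. For a suitable word $(i_1,\dots,i_r)$ both $\Pi_\lambda uv_\lambda$ and $\Pi_\mu uv_\mu$ are therefore non-zero polynomial functions of $(t_1,\dots,t_r)$. Choose $u$ such that neither vanishes. Then $\iota(uv_{\lambda+\mu})=uv_\lambda\otimes uv_\mu$ has a non-zero component in the spectral subspace of $p_\lambda\otimes p_\mu$ for values at least $c^2\|p_\lambda\|\|p_\mu\|$. Hence $\|p_{\lambda+\mu}\|\ge c^2\|p_\lambda\|\|p_\mu\|$.

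It follows that $\log\|T_\lambda\|$ is additive in $\lambda$, so it equals $(\lambda|Z)$ for a unique $Z\in\fa$. The singular vector $f_iv\otimes v-v\otimes f_iv$ generates a copy of $V_{2\omega-\alpha_i}$ in $V_\omega\otimes V_\omega$. This gives $(2\omega-\alpha_i|Z)\le2(\omega|Z)$, that is, $Z\in\fa_+$.

The exterior power $\bigwedge^rV_\lambda\subset V_\lambda^{\otimes r}$ is an orthogonal sum of modules $V_\nu$, and $\bigwedge^rT_\lambda$ acts on these by $T_\nu$. Since $\|T_\nu\|$ equals the norm of $e^Z$ on $\HH_\nu$, we obtain
\[
\big\|\textstyle\bigwedge^rT_\lambda\big\|=\big\|\bigwedge^re^Z\big\|\qquad(r\ge1).
\]
The norm of the $r$-th exterior power of a bounded operator is the product of its first $r$ singular values, defined by the min-max principle. So $T_\lambda$ and $e^Z$ have the same sequence of singular values. If $Z\in\CC$, this sequence tends to zero by \eqref{e:coerc}. If $Z\notin\CC$, then the stabilizer of $Z$ in $W$ is infinite. The top eigenvalue of $e^Z$ on $\HH_\omega$ then has infinite multiplicity, and the sequence is constant.
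\end{proof}

Clearly $\sigma(T^*)=\sigma(T)$, and $\sigma(TT')\trianglelefteq\sigma(T)+\sigma(T')$ whenever all members of $TT'$ are non-zero.

\subsection{The singular value decomposition}\label{ss:svd}

\begin{theorem}\label{t:svd}
Assume that $Z:=\sigma(T)$ lies in $\CC$. Then there are multiplicative families $k,k'$ of isometries such that
\[
T=k'e^Zk^*\qquad\text{and}\qquad T^*T=ke^{2Z}k^* .
\]
For $k$ one may take any multiplicative family of isometries such that each $kv_\lambda$ lies in the top eigenspace of $T^*T$. One has $k\in\hK$ if and only if all $T_\lambda$ are injective, and $k'\in\hK$ if and only if all $T_\lambda$ have dense range.
\end{theorem}

\begin{proof}
Let $\Pi_\lambda$ be the projection onto the top eigenspace of the compact operator $p_\lambda:=T_\lambda^*T_\lambda$. The top eigenvalues are multiplicative in $\lambda$, and so $(\Pi_\lambda\otimes\Pi_\mu)\iota=\iota\,\Pi_{\lambda+\mu}$. Choose $g\in G$ with $\Pi_\omega gv\neq0$. The vectors $\Pi_\lambda gv_\lambda$ form a multiplicative family, and they are non-zero by Remark~\ref{r:factor}. Normalizing them and applying Proposition~\ref{p:points}, we obtain a multiplicative family $k$ of isometries with $pkv_\lambda=e^{2(\lambda|Z)}kv_\lambda$.

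Let $k$ be any such family. Lemma~\ref{l:rigid}(i) gives $k^*pk=e^{2Z}$ and $k^*p^2k=e^{4Z}$. Expanding $(pk-ke^{2Z})^*(pk-ke^{2Z})$ we find $pk=ke^{2Z}$. So $k$ maps each eigenspace of $e^{2Z}$ into the corresponding eigenspace of $p$. By Proposition~\ref{p:sigma} the two have the same finite dimension, and $p$ has no further non-zero eigenvalue. Hence $p=ke^{2Z}k^*$, and the range of $k$ is $(\ker T)^\perp$.

Now $k':=Tke^{-Z}$ is isometric on each $V_\lambda$ and is multiplicative. It satisfies $T=k'e^Zk^*$, and its range is the closure of the range of $T$. The last assertion follows from Proposition~\ref{p:points}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I:kak}]
By Theorem~\ref{t:svd}, the set $\hK\exp(\CC)\hK$ consists precisely of the multiplicative families of compact injective operators with dense range. These form a semigroup. The uniqueness of $Z$ follows from $Z=\sigma(k_1e^Zk_2)$.

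If $g\in G$ acts boundedly, then $g$ and $g^*$ both map $V_\lambda$ onto itself. So both have dense range, and hence both are injective. Finally, the elements of $S$ act compactly by \eqref{e:coerc}.
\end{proof}

\section{Causal order, geodesics and curvature}

The operator $\HH_{x,\lambda}\to\HH_{y,\lambda}$ is unitarily equivalent to the closure of $b_yb_x^{-1}$. So for $x\le y$ the vector distance exists and equals $\sigma(b_yb_x^{-1})$, and $x\ll y$ if and only if $\sigma(x,y)\in\CC$. It is invariant under $G$ and $\hB$, and it satisfies the \Defn{triangle inequality}
\begin{equation}\label{e:tri}
\sigma(x,z)\trianglelefteq\sigma(x,y)+\sigma(y,z)\qquad(x\le y\le z).
\end{equation}
For $g\in G$ and $Z\in\fa_+$ one has $\sigma(gK,ge^ZK)=Z$. In particular $x\prec y$ implies $x\ll y$. If $x\le y$ are points of $\X$, then $b_yb_x^{-1}\in G$. Such a pair is therefore regular, by the preceding proof.

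\subsection{Global hyperbolicity}\label{ss:gh}

\begin{lemma}\label{l:contract}
One has $x\le y$ if and only if $q_y\le q_x$ on $V_\lambda$ for all $\lambda\in\Lambda$. In this case, for each $\mu\in P^+$ and each $\nu\in\Lambda$ with $\mu+\nu\in\Lambda$,
\begin{equation}\label{e:trick}
q_y(\xi)\,q_y(v_\nu)\le q_x(\xi)\,q_x(v_\nu)\qquad(\xi\in V_\mu).
\end{equation}
\end{lemma}

\begin{proof}
If $x\le y$ and $\lambda\in\Lambda$, then $(\lambda|\sigma(x,y))\le0$, which is the asserted inequality. Conversely, assume this inequality for all $\lambda\in\Lambda$. If $\mu+\nu\in\Lambda$, then all summands of $V_\mu\otimes V_\nu$ have highest weight in $\Lambda$. So $q_y\otimes q_y\le q_x\otimes q_x$ on this module, which gives \eqref{e:trick}. Taking $\nu=N\omega$ we conclude that $x\le y$.
\end{proof}

\begin{lemma}\label{l:approx}
Let $o\le y$. For every $\eps>0$ there is $Z_\eps\in\fa_+\cap\CC$ with $Z_\eps\trianglelefteq\sigma(o,y)+\eps\omega$, such that $y$ is a limit of points $\kappa_je^{Z_{\eps_j}}K$ with $\kappa_j\in K$ and $\eps_j\to0$.
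\end{lemma}

\begin{proof}
The element $b_ye^{\eps\omega}\in\hB$ acts compactly. It defines a point $y_\eps$, and $y_\eps\to y$ as $\eps\to0$. Put $Z_\eps:=\sigma(b_ye^{\eps\omega})$. By Theorem~\ref{t:svd} the forms of $y_\eps$ are given by operators $ke^{2Z_\eps}k^*$. By Proposition~\ref{p:points} there are $\kappa_j\in K$ with $\kappa_j\to k$ strongly. Since $e^{Z_\eps}$ is compact, $\kappa_je^{Z_\eps}\to ke^{Z_\eps}$ in norm. Hence $\kappa_je^{Z_\eps}K\to y_\eps$. As $\hX$ is metrizable, a diagonal sequence converges to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I:gh}]
The relation $\le$ is reflexive, transitive and invariant. By Lemma~\ref{l:contract} it is closed. It is antisymmetric by the same lemma and \eqref{e:trick}.

The closure of $\prec$ is contained in $\le$. It is invariant under precomposition with $AU_+$, and so by density under $\hB$. By Lemma~\ref{l:approx} it contains all pairs $o\le y$. Hence it equals $\le$.

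Let $x\le y\le z$. For $\xi\in V_\mu$ and $\nu=N\omega$ with $N$ large, Lemma~\ref{l:contract} gives
\[
\frac{q_z(v_\nu)}{q_x(v_\nu)}\,q_z(\xi)\le q_y(\xi)\le\frac{q_x(v_\nu)}{q_z(v_\nu)}\,q_x(\xi).
\]
So every sequence in the interval has a subsequence which converges pointwise to a family of positive definite forms. The limit is multiplicative, because each multiplicativity condition involves only finitely many values. By Proposition~\ref{p:tannaka} it lies in $\hX$, and it lies in the interval since $\le$ is closed.
\end{proof}

\subsection{Existence and uniqueness of geodesics}\label{ss:geod}

\begin{proof}[Proof of Theorem~\ref{I:geod}(i)--(iii)]
Using the action of $\hB$ we assume $x=o$. Write $b_y=k'e^Zk^*$ as in Theorem~\ref{t:svd}, and for $t>0$ put
\begin{equation}\label{e:gamma}
q_{\gamma(t)}(\xi):=\|e^{tZ}k^*\xi\|^2 .
\end{equation}
These forms are multiplicative. They are positive definite, because $b_y$, and hence $k^*$, is injective on $V_\lambda$. By Proposition~\ref{p:tannaka} they define a continuous curve $\gamma$ in $\hX$, with $\gamma(1)=y$ and $\sigma(o,\gamma(t))=tZ$. The space $e^{sZ}k^*V_\lambda$ is dense in $\HH_\lambda$. Therefore $\gamma(s)\le\gamma(t)$ and $\sigma(\gamma(s),\gamma(t))=(t-s)Z$ for $0<s<t$.

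If $\kappa_j\in K$ converges strongly to $k$, then the rays $\kappa_je^{tZ}K$ converge pointwise to $\gamma$, as in Lemma~\ref{l:approx}. For a general initial point $x$ one also approximates $b_x$ by elements of $AU_+$. This proves (ii). As $t\to0$ the forms \eqref{e:gamma} converge to those of the projection $kk^*$. This projection is the identity if and only if $b_y$ is injective on every $\HH_\lambda$, which proves (iii).

It remains to prove uniqueness in (i). Let $o\le z\le y$ with $\sigma(o,z)=tZ$ and $\sigma(z,y)=(1-t)Z$. Put $p:=b_y^*b_y$ and $r:=b_z^*b_z$. Then
\[
\|r_\lambda\|=e^{2t(\lambda|Z)}\qquad\text{and}\qquad p_\lambda\le e^{2(1-t)(\lambda|Z)}\,r_\lambda .
\]
Evaluating the second relation at $kv_\lambda$ gives $\ip{rkv_\lambda}{kv_\lambda}\ge\|r_\lambda\|$. So $kv_\lambda$ lies in the top eigenspace of $r_\lambda$. For $t>0$ Theorem~\ref{t:svd} yields $r=ke^{2tZ}k^*$, that is, $z=\gamma(t)$.
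\end{proof}

\begin{remark}\label{r:zero}
For a regular pair we put $\gamma_{xy}(0):=x$. Uniqueness then holds for $t=0$ as well: the last argument and Lemma~\ref{l:rigid}(i) give $k^*rk=1$, and $k$ is orthogonal.

The construction is compatible with the point reflections of $\X$. If $x=o$ and $y=gK$, then $\gamma_{xy}(2)$ has the forms $\|gg^*\xi\|^2$. So it is the point $gg^*K$, which is the reflection of $x$ at $y$.
\end{remark}

\subsection{Consequences for the uncompleted space}\label{ss:minimal}

\begin{lemma}\label{l:directed}
For every $g\in G$ and $R_0\ge0$ one has $e^{R\omega}ge^{-R_0\omega}\in S$ for all large $R$.
\end{lemma}

\begin{proof}
The elements $g$ with this property form a semigroup, so we may assume that $g$ lies in a standard rank one subgroup. Then $g=\kappa e^{r\check\alpha_i}\kappa'$ with $\kappa,\kappa'\in K$ in that subgroup. Let $\omega_i$ be the sum of $\omega$ and its image under the $i$-th simple reflection. Then $\omega_i\in\CC$, and $e^{\omega_i}$ centralizes the rank one subgroup. In the factorization
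\[
e^{R\omega}ge^{-R_0\omega}=e^{R\omega-2R_1\omega_i}\cdot\kappa e^{R_1\omega_i+r\check\alpha_i}\kappa'\cdot e^{R_1\omega_i-R_0\omega}
\]
all three exponents lie in $\CC$ if first $R_1$ and then $R$ is chosen large.
\end{proof}

Thus $e^{-R\omega}K$ precedes both $o$ and $gK$ for large $R$. So any two points of $\X$ have a common predecessor in $\X$, and each is joined to it by a timelike geodesic. This completes the proof of Theorem~\ref{I:geod}.

\begin{proof}[Proof of Proposition~\ref{I:no}]
As in \cite{Horn} we use powers of a Coxeter element, combined here with the relations of total positivity \cite{Lus}. Put $x_i(s):=\exp(se_i)$ and $y_i(t):=\exp(tf_i)$. By Lemma~\ref{l:directed} the element $g:=e^{R\omega}y_1(1)\cdots y_n(1)$ lies in $S$ for large $R$, so that $o\prec gK$. Let $p:=gg^*$.

For $i\neq j$ the elements $x_i(s)$ and $y_j(t)$ commute, and for $s,t>0$ one has
\[
x_i(s)\,y_i(t)\in y_i(\R_{>0})\,A\,x_i(\R_{>0}).
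\]
Conjugation by $A$ preserves positivity of the parameters. It follows that $p^j=y_{i_1}(t_1)\cdots y_{i_{nj}}(t_{nj})\,b$, where $b\in AU_+$, all $t_l$ are positive, and the word is $(1,\dots,n)$ repeated $j$ times. This word is reduced, by Speyer's theorem that powers of Coxeter elements in infinite irreducible Coxeter groups are reduced \cite{Spe}. So $p^j$ lies in the Bruhat cell $B_+wB_+$ of an element $w$ of length $nj$. Consequently $p^jv$ has a non-zero component along the extremal vector of weight $w\omega$, whose depth is at least $nj$.

Suppose that $o$ and $gK$ lie on a common geodesic of $\X$. By \cite[Theorem~1.7]{FHHK} they then lie in a flat $\kappa AK$ with $\kappa\in K$, so that $p\in\kappa A\kappa^{-1}$. But then all vectors $p^jv$ lie in one finite-dimensional subspace of $V_\omega$, a contradiction.
\end{proof}

\subsection{Non-positive curvature}\label{ss:curv}

\begin{proposition}\label{p:convex}
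Let $T$ be a multiplicative family of non-zero bounded operators, and let $Z\in\fa_+\cap\CC$. Then the function
\[
F(s):=|\sigma(e^{sZ}T)|^2-s^2|Z|^2
\]
is convex on $[0,\infty)$.
\end{proposition}

\begin{proof}
Write $\sigma_s:=\sigma(e^{sZ}T)$. The map $s\mapsto e^{sZ}$ is norm continuous for $s>0$. As $s\to0$ it tends strongly to the identity, and its norm tends to $1$. Hence $\sigma_s$ and $F$ are continuous on $[0,\infty)$. It therefore suffices to find, near each $s>0$, an affine function which lies below $F$ and agrees with $F$ at $s$.

Fix $s>0$. Theorem~\ref{t:svd}, applied to $T^*e^{sZ}$, gives
\[
R:=e^{sZ}TT^*e^{sZ}=ke^{2\sigma_s}k^* .
\]
The vector $kv$ lies in the range of $e^{sZ}$, so it has finite energy by \eqref{e:coerc}. Thus $k\in\hK^1$ by Proposition~\ref{p:points}. Put $w:=\Ad(k)\sigma_s\in\fd$. Then $\ip{(\log R)\xi}{\xi}=2(w|m(\xi))$ for $\xi\in\HH^1_\lambda$, in the sense of forms.

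Let $r>-s$, and consider the diagonal operator $M:=e^{2(\lambda|\sigma_{s+r})}e^{-2rZ}$ on $V_\lambda$. For $\zeta\in V_\lambda$ one has
\[
\ip{R\zeta}{\zeta}=\|T^*e^{(s+r)Z}e^{-rZ}\zeta\|^2\le\ip{M\zeta}{\zeta}.
\]
Given $\xi\in V_\lambda$ and $u>0$, apply this to $\zeta:=(M+u)^{-1}\xi$ to obtain
\[
\ip{(R+u)^{-1}\xi}{\xi}\ge2\ip\xi\zeta-\ip{(R+u)\zeta}{\zeta}\ge\ip{(M+u)^{-1}\xi}{\xi}.
\]
Since $\log t=\int_0^\infty\big((1+u)^{-1}-(t+u)^{-1}\big)\,du$, it follows that $\ip{(\log R)\xi}{\xi}\le\ip{(\log M)\xi}{\xi}$. In other words,
\begin{equation}\label{e:gt}
(w+rZ\,|\,m(\xi))\le(\lambda|\sigma_{s+r})\,\|\xi\|^2 .
\end{equation}
By continuity this holds for all $\xi\in\HH^1_\lambda$.

The element $w$ is coercive, by \eqref{e:coerc} for $\sigma_s\in\CC$ and Lemma~\ref{l:compact}. So is $w+rZ$ for small $|r|$, since $m$ is bounded on $\HH^1_\omega$. By Proposition~\ref{p:inf} we then have $w+rZ=\Ad(k_r)Z_r$ with $Z_r\in\fa_+$, and \eqref{e:gt} shows that $Z_r\trianglelefteq\sigma_{s+r}$. Now \eqref{e:mono} gives
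\[
|\sigma_{s+r}|^2\ge|Z_r|^2=|w+rZ|^2=|\sigma_s|^2+2r(w|Z)+r^2|Z|^2 .
\]
That is, $F(s+r)\ge F(s)+2r\big((w|Z)-s|Z|^2\big)$ for all small $|r|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I:curv}]
We may assume $y=o$. Write $b_z=k'e^Zk^*$, so that $\gamma:=\gamma_{yz}$ is given by \eqref{e:gamma}.

Let $x\le o$, and put $T:=k^*b_x^{-1}$. Then $\sigma(x,\gamma(s))=\sigma(e^{sZ}T)$ for $s>0$. Moreover $\sigma(T)\trianglelefteq\sigma(x,o)$, so that $F(0)\le|\sigma(x,o)|^2$ by \eqref{e:mono}. The assertion now follows from $F(t)\le(1-t)F(0)+tF(1)$.

Let $x\ge z$, and put $T:=(b_xb_z^{-1}k')^*$. Then $b_x=T^*e^Zk^*$. As $e^{sZ}k^*V_\lambda$ is dense in $\HH_\lambda$, we get $\sigma(\gamma(s),x)=\sigma(e^{(1-s)Z}T)$ for $0<s\le1$. Likewise $\sigma(o,x)=\sigma(e^ZT)$. The assertion now reads $F(1-t)\le(1-t)F(1)+tF(0)$.
\end{proof}

\section{The Lorentzian case}\label{s:lor}

\begin{convention}
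In this section the invariant form on $\fa$ has exactly one negative direction.
\end{convention}

The form on $\bp$ is then Lorentzian as well, and $|\omega|^2<0$. Put
\[
\FF:=\{w\in\bp\mid|w|^2\le0,\ (w|\omega)\le0\},\qquad\ell(w):=\sqrt{-|w|^2}\quad(w\in\FF).
\]
The \Defn{future cone} $\FF$ is closed and convex, and $\ell$ is continuous and concave on it. For $w,w'\in\FF$ one has
\begin{equation}\label{e:cs}
(w|w')\le-\ell(w)\ell(w')\qquad\text{and}\qquad\|w\|\le C\,|(w|\omega)| .
\end{equation}
Every $Z\in\fa_+$ with $|Z|^2\le0$ lies in $\FF$. In particular $\Lambda\subset\FF$. In hyperbolic type all of $\fa_+$ lies in $\FF$, by \cite[\S5.10]{Kac}.

\begin{definition}\label{d:curve}
Let $c\colon[0,1]\to\hX$ be a curve such that all coordinates of $b(t):=b_{c(t)}$ are absolutely continuous. Write $b'b^{-1}=H+\sum_{\alpha>0}x_\alpha$ with $H\in\fa$ and $x_\alpha\in\fg_\alpha$. The \Defn{velocity} of $c$ is the formal sum
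\[
P:=H+\tfrac12\sum_{\alpha>0}(x_\alpha+x_\alpha^*),\qquad\text{so that}\qquad|P|^2=|H|^2+\tfrac12\sum_{\alpha>0}(x_\alpha|x_\alpha^*)\in(-\infty,\infty].
\]
The curve is \Defn{causal} if $P(t)\in\FF$ for almost all $t$. Its \Defn{length} is then $L(c):=\int_0^1\ell(P(t))\,dt$.
\end{definition}

Up to normalization, $|P|^2$ is the Lagrangian of \cite{DHN}. The velocity is invariant under the right action of $\hB$, and it is characterized by
\begin{equation}\label{e:deriv}
\frac{d}{dt}\|b\xi\|^2=2\,(P\,|\,m(b\xi))\qquad(\xi\in V_\lambda,\ \lambda\in P^+).
\end{equation}

\subsection{An upper bound for the length}

\begin{lemma}\label{l:upper}
If $c$ is a causal curve from $x$ to $y$, then $x\le y$, the vector distance $\sigma:=\sigma(x,y)$ lies in $\FF$, and $L(c)\le\ell(\sigma)$.
\end{lemma}

\begin{proof}
Let $\lambda\in P^+\cap\FF$ and let $\eta\in V_\lambda$ be a unit vector. Then $|m(\eta)|^2\le|\lambda|^2$ by \eqref{e:kp}, and $(m(\eta)|\omega)\le(\lambda|\omega)\le0$. So $m(\eta)\in\FF$ and $\ell(m(\eta))\ge\ell(\lambda)$. Now \eqref{e:deriv} and \eqref{e:cs} give
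\[
\frac d{dt}\log\|b\xi\|\le-\ell(P)\,\ell(\lambda)\qquad(0\neq\xi\in V_\lambda).
\]
Since $\Lambda\subset\FF$, Lemma~\ref{l:contract} shows that $x\le y$, and integration yields
\begin{equation}\label{e:len}
(\lambda|\sigma)\le-L(c)\,\ell(\lambda).
\end{equation}
The convex cone $\fa_+\cap\FF$ has $\omega$ in its interior. So by homogeneity and density \eqref{e:len} holds for all $\lambda\in\fa_+\cap\FF$.

Suppose $|\sigma|^2>0$. Then there is $a>0$ such that $\lambda:=\sigma+a\omega$ is a null vector. It is a non-zero element of $\fa_+\cap\FF$, and $(\lambda|\sigma)=-a(\lambda|\omega)>0$. This contradicts \eqref{e:len}, so $\sigma\in\FF$.

Finally take $\lambda:=\sigma+\eps\omega$. Then $\ell(\lambda)>0$ and
\[
L(c)\,\ell(\lambda)\le-(\lambda|\sigma)=\ell(\lambda)^2+\eps(\lambda|\omega)\le\ell(\lambda)^2 .
\]
Letting $\eps\to0$ gives $L(c)\le\ell(\sigma)$.
\end{proof}

The same argument shows that the conditions $x\le y$ and $\sigma(x,y)\in\FF$ together are equivalent to $q_y\le q_x$ on $V_\lambda$ for all $\lambda\in P^+\cap\FF$. They therefore define a closed relation, whose intervals are compact by Theorem~\ref{I:gh}.

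\subsection{Existence of maximizers}

\begin{lemma}\label{l:exist}
If $x\le y$ and $\sigma:=\sigma(x,y)\in\FF$, then there is a causal curve from $x$ to $y$ of length at least $\ell(\sigma)$.
\end{lemma}

\begin{proof}
We may assume $x=o$. By Lemma~\ref{l:approx} there are points $y_j=\kappa_je^{Z_j}K$ converging to $y$, where $\kappa_j\in K$, $Z_j\in\fa_+$ and $Z_j\trianglelefteq\sigma+\eps_j\omega$. By \eqref{e:mono} one has $|Z_j|^2\le|\sigma+\eps_j\omega|^2<|\sigma|^2$.

Let $c_j(t):=\kappa_je^{tZ_j}K$, and write $e^{tZ_j}\kappa_j^{-1}=\kappa(t)b(t)$ with $\kappa(t)\in K$ and $b(t)\in AU_+$. The coordinates of $b(t)$ are smooth in $t$, by the proof of Proposition~\ref{p:tannaka}. By \eqref{e:deriv} the velocity of $c_j$ is $\Ad(\kappa(t)^{-1})Z_j$. It has the same square as $Z_j$, and its product with $\omega$ is at most $(Z_j|\omega)<0$. So $c_j$ is causal, of length $\ell(Z_j)\ge\ell(\sigma)$.

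The function $h(z):=-\log\|b_zv\|$ is continuous on $\hX$, and its derivative along a curve is $-(P|\omega)$. Reparametrize $c_j$ on $[0,1]$ so that this derivative is the constant $h(y_j)$. These constants are bounded. By \eqref{e:cs} the new velocities $P_j$ are bounded in $L^\infty([0,1],\bp)$. Passing to a subsequence, they converge weakly in $L^2([0,1],\bp)$ to some $P$. As $\FF$ is closed and convex, $P(t)\in\FF$ almost everywhere.

Let $c$ be the curve starting at $o$ with velocity $P$. It is obtained by solving an ordinary differential equation in each finite-dimensional quotient of $\hB$ defined by a bound on the height. On the finite-dimensional subspace of $V_\lambda$ of depth at most $N$, the matrices $b_{c_j(t)}$ solve linear differential equations whose coefficients are uniformly bounded and converge weakly. By the Arzel\`a--Ascoli theorem and uniqueness of solutions, they converge uniformly to $b_{c(t)}$. Hence $c(1)=y$.

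The length is a concave continuous functional on the convex set of $\FF$-valued $L^2$-functions, so it is weakly upper semicontinuous. Thus $L(c)\ge\ell(\sigma)$.
\end{proof}

Lemmas~\ref{l:upper} and~\ref{l:exist} establish parts (i) and (ii) of Theorem~\ref{I:lor}.

\subsection{Uniqueness of maximizers}

\begin{proof}[Proof of Theorem~\ref{I:lor}(iii)]
Let $\sigma:=\sigma(x,y)$ and assume $\ell(\sigma)>0$. Then $\sigma-\eps\omega\in\FF$ for small $\eps>0$. Since $m(V_\omega)\subset\FF$, this element acts on $V_\omega$ by a non-positive operator. So $e^\sigma$ is compact on $\HH_\omega$, and $\sigma\in\CC$ by Proposition~\ref{p:sigma}. Thus $x\ll y$.

Let $c$ be a maximizer and let $z$ be a point on it. Put $\sigma_1:=\sigma(x,z)$, $\sigma_2:=\sigma(z,y)$ and $\sigma':=\sigma_1+\sigma_2$. By Lemma~\ref{l:upper}, concavity of $\ell$, \eqref{e:tri} and \eqref{e:mono},
\[
\ell(\sigma)=L(c)\le\ell(\sigma_1)+\ell(\sigma_2)\le\ell(\sigma')\le\ell(\sigma).
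\]
Equality in the reverse triangle inequality of Minkowski space forces $\sigma_1=t\sigma'$ and $\sigma_2=(1-t)\sigma'$ for some $t\in[0,1]$.

The numbers $(\sigma'-\sigma|\sigma)$ and $(\sigma'-\sigma|\sigma')$ are non-negative by \eqref{e:tri}, and their sum is $|\sigma'|^2-|\sigma|^2=0$. So both vanish, and $\sigma'-\sigma$ is a null vector orthogonal to the timelike vector $\sigma$. Hence $\sigma'=\sigma$.

If the pair $(x,y)$ is regular, then Theorem~\ref{I:geod}(i) and Remark~\ref{r:zero} give $z=\gamma_{xy}(t)$. In this case $\gamma_{xy}$ is a homeomorphism of $[0,1]$ onto its image, and both $c$ and $\gamma_{xy}$ are increasing for the order $\le$. Thus $c$ is the composition of $\gamma_{xy}$ with a continuous non-decreasing surjection of $[0,1]$.
\end{proof}

This completes the proof of Theorem~\ref{I:lor}.

\end{document}
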